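# A short proof of the Hahn–Kieburg–Gat–Guhr formulas for ratios of parametric determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A,B$ be independent complex or quaternion Ginibre matrices. Hahn, Kieburg, Gat and Guhr computed the mean of a product of ratios of determinants $\det(aA+bB)$. The answer is a determinant in class AIII and a Pfaffian with three explicit kernels in class CII. We give a short proof of both formulas. Summing residues shows directly that the mean obeys the expansion of the claimed determinant or Pfaffian along its last column. The separate integrations that produced the CII kernels are replaced by two differentiations.

## 1. The theorem and what is new

Fix $N,k\ge1$ and put $m=2N+1$. Let $A,B$ be independent $N\times N$ matrices with independent standard Gaussian entries. In class AIII the entries are complex. In class CII they are real quaternions, and $A,B$ are regarded as complex $2N\times2N$ matrices. For $v=(a,b)\in\mathbb C^2$ put $D(v)=\det(aA+bB)$. We compute
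$$
Z=\mathbb E\prod_{j=1}^k\frac{D(p_j)}{D(q_j)},\qquad p_j,q_j\in\mathbb C^2 .
$$
Our vectors $p_j,q_j$ are called $v(p_j),v(q_j)$ in [1].

Write $u\cdot v=u^Tv$, $\ [u,v]=\det(u,v)$ and $\|v\|^2=\bar v\cdot v$. Define
$$
H_n(p,q)=\frac1{[q,p]}\left(\frac{\bar q\cdot p}{\|q\|^2}\right)^{n},\qquad
S_n(u,v)=\int_0^{[u,v]}\big((u\cdot u)(v\cdot v)-s^2\big)^n\,ds,\qquad
\Phi(\rho)=\sum_{j\ge0}\frac{\rho^j}{m+1+j}.
$$
The polynomial $S_n$ is antisymmetric, and homogeneous of degree $2n+1$ in each argument. The CII kernels are
$$
\begin{aligned}
K_1(p,p')&=2Nm\,S_{N-1}(p',p),\\
K_2(p,q)&=H_{2N}(p,q)+2N\,\frac{(\bar q\cdot\bar q)\,S_{N-1}(\bar q,p)}{\|q\|^{2m}},\\
K_3(q,q')&=\frac{S_N(\bar q',\bar q)}{\|q\|^{2m}\|q'\|^{2m}}
+[q',q]\left(\frac{\bar q\cdot\bar q'}{\|q\|^2\|q'\|^2}\right)^{m+1}
\Phi\!\left(\frac{|q\cdot q'|^2}{\|q\|^2\|q'\|^2}\right).
\end{aligned}
$$
Section 5 checks that these are exactly the kernels printed in [1].

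**Theorem** (Hahn–Kieburg–Gat–Guhr [1]). *Let $p_1,q_1,\dots,p_k,q_k$ be pairwise linearly independent. In class CII assume also that $[q_i,\bar q_j]\ne0$ for $i\ne j$. Put $C=\det\big(1/[q_i,p_j]\big)_{i,j=1}^k$. Then $Z$ converges absolutely, and*
$$
C\,Z=\det\big(H_N(p_i,q_j)\big)_{i,j=1}^k\qquad\text{in class AIII},\tag{1}
$$
$$
C\,Z=\operatorname{Pf}\begin{pmatrix}K_1(p_i,p_j)&K_2(p_i,q_j)\\-K_2(p_j,q_i)&K_3(q_i,q_j)\end{pmatrix}_{i,j=1}^k\qquad\text{in class CII}.\tag{2}
$$
*In (2) the rows and columns are ordered $p_1,q_1,\dots,p_k,q_k$, and the diagonal entries are zero.*

The hypotheses say just that $C\neq 0$ and all matrix entries are finite. Since $Z$ is a polynomial in the $p_j$, coincidences involving them follow by continuity. The extra CII hypothesis cannot be dropped. For $k=2$, $p_2=\bar p_1$ and $q_2=\bar q_1$, the integrand is $|D(p_1)/D(q_1)|^2$, whose mean under the density (7) below is infinite.

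**Previous work.** The proof in [1] is the only one I know. It starts from the eigenvalue densities of the spherical ensembles [2, 3] and imports general determinantal and Pfaffian structure theorems [4, 5]. It then evaluates the three CII kernels separately. This uses skew-orthogonal polynomials, Heine-type formulas, analytic continuation from real parameters, Cauchy–Vandermonde determinants and a generalized de Bruijn formula. For $K_3$ it also requires an appendix that integrates a double sum over $\mathbb C^2$. Later work extends the AIII computation to Pólya ensembles [6], and applies (2), quoted from [1], to winding numbers [7].

**What is new.** The formulas are due to [1]; the contribution here is the proof. It starts from the same two densities and uses none of the other ingredients just listed. One recursion (Lemma 2) gives the Pfaffian structure and identifies all three kernels at once. The kernels enter only through their singularities, their growth and one differential equation (Lemma 1). No normalization constant is computed.

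Some of the ideas have precedents. Partial fractions were used for ratios of characteristic polynomials in [8]. The charged points below are an elementary form of the free-fermion description of such averages [9], in which Lemma 2 is Wick's rule. A $\bar\partial$-problem for planar orthogonal polynomials appears in [10]. A version of the first identity in (12), together with Stokes' theorem, is the last step in the evaluation of $K_2$ in [1].

## 2. Preliminaries

**Reduction to scalars.** Both sides of (1) and (2) are unchanged when one rotation in $SO(2)$ is applied to all the vectors. So we may assume that all second coordinates are nonzero. Under complex rescaling, both sides have degree $d-1$ in each $p_j$ and degree $-d-1$ in each $q_j$, where $d=N$ in AIII and $d=2N$ in CII. So we may assume that every vector has the form $(x,1)$, and we identify it with $x\in\mathbb C$. The bracket, dot product and squared norm become $x-y$, $\ 1+xy$ and $1+|x|^2$.

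**Charged points.** A *charged point* $x^+$ or $x^-$ is a complex number with a charge $\pm1$. We call it positive or negative according to its charge. For a list $X=(x_1,\dots,x_r)$ of distinct points with charges $e_1,\dots,e_r$, put
$$
V(X)=\prod_{i<j}(x_j-x_i)^{e_ie_j},\qquad e(X)=\sum_ie_i .
$$
Let $X_i$ be the list with its $i$th entry deleted. Exchanging two entries changes the sign of $V$.

The function $u\mapsto V(X,u^\pm)=V(X)\prod_i(u-x_i)^{\pm e_i}$ is rational and is $O(|u|^{\pm e(X)})$ at infinity. Its poles are the $x_i$ whose charge is opposite to that of $u$. They are simple, and
$$
\operatorname*{Res}_{u=x_i}V(X,u^\pm)=(-1)^{r-i}\,V(X_i).\tag{3}
$$
For $i=r$ this holds because the other factors containing $u$ cancel those containing $x_r$. The general case follows by antisymmetry.

Vandermonde's and Cauchy's determinant formulas read
$$
V(u_1^+,\dots,u_n^+,X)=V(X)\det\big(u_j^{\,i-1}\phi(u_j)\big)_{i,j=1}^n,\qquad \phi(u)=\prod_l(x_l-u)^{e_l},\tag{4}
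$$
$$
V(P)=C\qquad\text{for }P=(p_1^+,q_1^-,\dots,p_k^+,q_k^-).\tag{5}
$$

**The random matrix input.** The zeros of $D(x)=\det(xA+B)$ are the eigenvalues of $-A^{-1}B$, which has the same law as $A^{-1}B$.

In class AIII, the randomly ordered zeros $\mathbf z=(z_1^+,\dots,z_N^+)$ have density on $\mathbb C^N$ proportional to [2]
$$
|V(\mathbf z)|^2\prod_j(1+|z_j|^2)^{-N-1}.\tag{6}
$$
In class CII the zeros form conjugate pairs, $\mathbf z=(z_1^+,\bar z_1^+,\dots,z_N^+,\bar z_N^+)$. With random labelling, their density on $\mathbb C^N$ is proportional to [3, Section 3]
$$
\prod_{i<j}|z_i-z_j|^2|z_i-\bar z_j|^2\prod_j\frac{|z_j-\bar z_j|^2}{(1+|z_j|^2)^{m+1}}
=V(\mathbf z)\prod_jw(z_j),\qquad w(z)=\frac{z-\bar z}{(1+|z|^2)^{m+1}}.\tag{7}
$$
In both classes, factoring $D$ and using (5) gives
$$
C\prod_{j=1}^k\frac{D(p_j)}{D(q_j)}=\frac{V(\mathbf z,P)}{V(\mathbf z)}.\tag{8}
$$

## 3. Class AIII

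For every polynomial $h$ of degree less than $N$,
$$
\int_{\mathbb C}H_N(z,q)\,\overline{h(z)}\,\frac{d^2z}{(1+|z|^2)^{N+1}}=0.\tag{9}
$$
Indeed, the rotation of the sphere $z=(q+\zeta)/(1-\bar q\zeta)$ turns this integral into a constant times
$$
\int_{\mathbb C}\zeta^{-1}\,\overline{g(\zeta)}\,\frac{d^2\zeta}{(1+|\zeta|^2)^{N+1}},\qquad g(\zeta)=(1-\bar q\zeta)^{N-1}h(z).
$$
Since $g$ is a polynomial, the angular integral vanishes.

For a list $Y$ of total charge zero, put
$$
\langle Y\rangle=\int_{\mathbb C^N}V(\mathbf z,Y)\,\overline{V(\mathbf z)}\prod_j\frac{d^2z_j}{(1+|z_j|^2)^{N+1}}.
$$
By (4), this integral and those used below are finite sums of products of one-variable integrals. Their integrands have at most simple poles and are $O(|z|^{-4})$ at infinity, so they converge absolutely. By (6) and (8), $CZ=\langle P\rangle/\langle\emptyset\rangle$.

Write $P=(X,q_k^-)$. The rational function
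$$
u\mapsto H_N(u,q_k)\,V(\mathbf z,X,u^-)
$$
is $O(|u|^{N-1}|u|^{-N-1})$, so its residues sum to zero. By (3), they are:

- $-V(\mathbf z,P)$ at $q_k$;
- $H_N(p_i,q_k)\,V(\mathbf z,X_{2i-1})$ at $p_i$;
- $H_N(z_j,q_k)$ times a factor independent of $z_j$, at $z_j$.

The last terms integrate to zero by (9), because $V(\mathbf z)$ has degree $N-1$ in $z_j$. Hence
$$
\langle P\rangle=\sum_{i=1}^kH_N(p_i,q_k)\,\langle X_{2i-1}\rangle .
$$
The $k-i$ transpositions $q_l\leftrightarrow p_{l+1}$, for $i\le l<k$, put $X_{2i-1}$ back in alternating order and give the sign $(-1)^{k-i}$. This is therefore the expansion of a determinant along its last column. Induction on $k$ proves (1). ∎

## 4. Class CII

### The differential equation

We use Lagrange's identity and one integration by parts in $S_N$:
$$
\begin{aligned}
(u\cdot p)(v\cdot p)+[u,p][v,p]&=(u\cdot v)(p\cdot p),\\
m\,S_N(u,v)&=[u,v](u\cdot v)^{2N}+2N(u\cdot u)(v\cdot v)\,S_{N-1}(u,v).
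\end{aligned}\tag{10}
$$
Together they give a second expression for $K_2$:
$$
(p\cdot p)\,K_2(p,q)=(q\cdot p)\,H_m(p,q)+m\,\frac{S_N(\bar q,p)}{\|q\|^{2m}}.\tag{11}
$$

Combine the kernels into one antisymmetric function of two charged points:
$$
G(p^+,p'^+)=K_1(p,p'),\qquad G(p^+,q^-)=-G(q^-,p^+)=K_2(p,q),\qquad G(q^-,q'^-)=K_3(q,q').
$$
Write $\bar\partial=\partial/\partial\bar z$.

**Lemma 1.** *Fix a charged point $y$.*

*(a) $G(u^+,y)$ is rational in $u$ and is $O(|u|^{2N-1})$ at infinity. If $y$ is positive, it is a polynomial. If $y$ is negative, its only pole is a simple pole at $y$, with residue $-1$.*

*(b) $G(z^-,y)$ is $O(|z|^{-2N-1})$ at infinity and is smooth in $z$ except at one point. If $y$ is positive, that point is $y$, and $(z-y)G(z^-,y)\to-1$ there. If $y$ is negative, that point is $\bar y$, and the singularity is at most logarithmic.*

*(c) Away from that point, $\ \bar\partial\,G(z^-,y)=-w(z)\,G(\bar z^+,y)$.*

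*Proof.* Parts (a) and (b) are read off from the definitions. For $K_3(q,z)$, note that the argument $\rho$ of $\Phi$ satisfies
$$
1-\rho=\frac{|q-\bar z|^2}{(1+|q|^2)(1+|z|^2)} .
$$
Thus $\rho=1$ only at $z=\bar q$, and $\rho$ stays away from $1$ as $z\to\infty$.

Part (c) consists of the two identities
$$
\bar\partial K_2(p,z)=-w(z)K_1(p,\bar z),\qquad \bar\partial K_3(q,z)=w(z)K_2(\bar z,q).\tag{12}
$$
For a parameter $x$, put $c=1+x\bar z$ and $U=2N(1+x^2)S_{N-1}(\bar z,x)$. The definition of $S_N$ and (10) give
$$
\bar\partial S_N(\bar z,x)=c^{2N}+\bar zU,\qquad mS_N(\bar z,x)=(\bar z-x)c^{2N}+(1+\bar z^2)U .
$$
By the quotient rule,
$$
\bar\partial\,\frac{S_N(\bar z,x)}{(1+|z|^2)^m}=\frac{(1+xz)\,c^{2N}}{(1+|z|^2)^{m+1}}-w(z)\,U.\tag{13}
$$

First take $x=p$. Since $\bar\partial H_m(p,z)=-m\,c^{2N}/(1+|z|^2)^{m+1}$, equations (11) and (13) give
$$
(1+p^2)\,\bar\partial K_2(p,z)=-m\,w(z)\,U=-(1+p^2)\,w(z)K_1(p,\bar z).
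$$

Next take $x=\bar q$. The second term of $K_3(q,z)$ equals
$$
\frac{z-q}{(1+qz)^{m+1}}\int_0^\rho\frac{s^m\,ds}{1-s},
$$
where
$$
\rho=\frac{(1+qz)\,c}{(1+|q|^2)(1+|z|^2)},\qquad \frac{\bar\partial\rho}{1-\rho}=\frac{1+qz}{(q-\bar z)(1+|z|^2)}.
$$
Adding its derivative to that of the first term, given by (13), we get
$$
\begin{aligned}
(1+|q|^2)^m\,\bar\partial K_3(q,z)
&=\frac{c^{2N}}{(1+|z|^2)^{m+1}}\left(1+\bar qz+\frac{(z-q)\,c}{q-\bar z}\right)-w(z)\,U\\
&=w(z)\left(\frac{(1+|q|^2)\,c^{2N}}{q-\bar z}-U\right)
=(1+|q|^2)^m\,w(z)\,K_2(\bar z,q).
\end{aligned}
$$
This proves (12). The cases $1+p^2=0$ and $1+qz=0$ follow by continuity. ∎

### The recursion

Call a list *admissible* if its points are distinct and no two different negative points are complex conjugates. For an admissible list $Y$ of even length, we now put
$$
\langle Y\rangle=\frac1{M!}\int_{\mathbb C^M}V(z_1^+,\bar z_1^+,\dots,z_M^+,\bar z_M^+,Y)\prod_{j=1}^M\frac{w(z_j)\,d^2z_j}{2\pi},\qquad 2M+e(Y)=2N.\tag{14}
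$$
If $M<0$, set $\langle Y\rangle=0$. The list $P$ is admissible, and (7) and (8) give $CZ=\langle P\rangle/\langle\emptyset\rangle$.

These integrals converge absolutely. Let $g,h$ be rational functions that are $O(|u|^{2N-1})$ at infinity and have at most simple poles, all at negative points of $Y$. Then
$$
w(z)\,g(z)\,h(\bar z)\tag{15}
$$
is $O(|z|^{-5})$ at infinity. It is also $O(|z-a|^{-1})$ near every $a\in\mathbb C$. Indeed, by admissibility $g(z)$ and $h(\bar z)$ can be singular together only at a real point, where $w$ vanishes. So (15) is integrable.

By (4), the integrand in (14) is a finite sum of products of functions (15). By (4) and Lemma 1(a), the same holds for every integrand in the next proof.

**Lemma 2.** *If $X=(x_1,\dots,x_r)$ has odd length and $(X,y)$ is admissible, then*
$$
\langle X,y\rangle=\sum_{i=1}^r(-1)^{i-1}\,G(x_i,y)\,\langle X_i\rangle .
$$

*Proof.* Split the sum as $\Sigma_++\Sigma_-$ according to the charge of $x_i$. Let $\delta=1$ if $y$ is negative and $\delta=0$ otherwise. Define $M$ by $2M+e(X)=2N+1$. If $M<0$, all terms vanish, so assume $M\ge0$. Put
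$$
f(z)=\langle X,z^+\rangle,\qquad I=\frac1\pi\int_{\mathbb C}w(z)\,G(\bar z^+,y)\,f(z)\,d^2z .
$$
Expanding (4) in the column of $z$ shows that $f$ is rational and $O(|z|^{2N-1})$, and that its residues may be taken under the integral sign. By (3), its only possible poles are simple poles at the negative $x_i$, with residues $(-1)^{i-1}\langle X_i\rangle$. We compute $I$ in two ways.

*Step 1: the residue theorem.* Let $\mathbf z=(z_1^+,\bar z_1^+,\dots,z_M^+,\bar z_M^+)$ be generic. By Lemma 1(a), the rational function
$$
u\mapsto G(u^+,y)\,V(\mathbf z,X,u^-)
$$
is $O(|u|^{-2})$, so its residues sum to zero. By (3), they are:

- $-\delta\,V(\mathbf z,X,y)$ at $y$;
- $(-1)^{i-1}G(x_i,y)\,V(\mathbf z,X_i)$ at each positive $x_i$;
- $G(\bar z_j^+,y)\,V(\mathbf z',X,z_j^+)$ at $\bar z_j$, and $-G(z_j^+,y)\,V(\mathbf z',X,\bar z_j^+)$ at $z_j$, where $\mathbf z'$ is $\mathbf z$ without its $j$th pair.

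Integrate over $\mathbf z$ as in (14). Since $w(\bar z)=-w(z)$, each of the last $2M$ residues contributes $I/(2M)$. If $M=0$, there are none of them, and $f=0$ and $I=0$. In either case,
$$
I=\delta\,\langle X,y\rangle-\Sigma_+ .\tag{16}
$$

*Step 2: Stokes' formula.* Put $\Psi(z)=G(z^-,y)f(z)$. By Lemma 1(b) and (c), $\Psi$ is smooth off a finite set, it is $O(|z|^{-2})$ at infinity, and
$$
I=-\frac1\pi\int\bar\partial\Psi\,d^2z,
$$
with the derivative taken pointwise. Apply $\int_\Omega\bar\partial\Psi\,d^2z=\frac1{2i}\oint_{\partial\Omega}\Psi\,dz$ to a large disc with small discs around the singular points removed. In the limit,
$$
I=\sum_a\ \lim_{z\to a}\,(z-a)\Psi(z),
$$
where $a$ runs over the singular points.

By admissibility, the singular point of $G(z^-,y)$ is not a negative $x_i$. So the negative $x_i$ contribute $\Sigma_-$. If $y$ is positive, the point $y$ contributes $-f(y)=-\langle X,y\rangle$. If $y$ is negative, the logarithmic singularity at $\bar y$ contributes nothing. Hence
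$$
I=\Sigma_--(1-\delta)\,\langle X,y\rangle .\tag{17}
$$
Comparing (16) and (17) gives $\langle X,y\rangle=\Sigma_++\Sigma_-$. ∎

Lemma 2 is the expansion of a Pfaffian along its last column. By induction on the length,
$$
\langle Y\rangle=\langle\emptyset\rangle\,\operatorname{Pf}\big(G(y_i,y_j)\big)
$$
for every admissible list $Y$ of even length. Taking $Y=P$ proves (2), and the theorem. ∎

## 5. The notation of [1]

In [1], our bracket $[u,v]$ is written $iu^T\tau_2v$, and our $\Phi$ is the Lerch function $\Phi^{(1)}_{2N+2}$. Substitute $s=[u,v]t$ in $S_n$, use (10) and expand binomially:
$$
\begin{aligned}
S_n(u,v)&=[u,v]\int_0^1\big((u\cdot v)^2+(1-t^2)[u,v]^2\big)^n\,dt\\
&=\sum_{j=0}^n\frac{n!\,\Gamma(3/2)}{j!\,\Gamma(n-j+3/2)}\,(u\cdot v)^{2j}[u,v]^{2n+1-2j}
=[u,v]^{2n+1}\,q_{2n}^{(n+1)}\!\left(\frac{u\cdot v}{[u,v]}\right).
\end{aligned}
$$
Here
$$
q_{2n}^{(n+1)}(x)=\sum_{j=0}^n\frac{\mathrm B(n+1,3/2)}{\mathrm B(j+1,n-j+3/2)}\,x^{2j}
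$$
is the even polynomial of [1]. This identifies $K_1$ and $K_3$ with the kernels $\widehat{\mathrm K}_1$ and $\widehat{\mathrm K}_3$ there.

The remaining kernel of [1] is
$$
\widehat{\mathrm K}_2(p,q)=\frac{(p\cdot p)^{2N}\big(\alpha\beta^m+m\,q_{2N}^{(N+1)}(\beta)\big)}{[q,p]^m\,(1+\alpha\beta)^m},\qquad
\alpha=\frac{q\cdot p}{[q,p]},\quad\beta=\frac{\bar q\cdot p}{[\bar q,p]} .
$$
By (10), $[q,p](1+\alpha\beta)=\|q\|^2(p\cdot p)/[\bar q,p]$. Hence $(p\cdot p)\widehat{\mathrm K}_2$ is the right side of (11), and $\widehat{\mathrm K}_2=K_2$.
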